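\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}(n,\R)}
\newcommand{\SL}{\mathrm{SL}(n,\R)}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
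\title{Exceptional sets for the lattice counting estimate\\ and for the existence of MSF wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the exceptional set in the theorem of Bownik and Lemvig that almost every rotation of a lattice satisfies the lattice counting estimate. For every dilation $B$ with $|\det B|>1$, this set is either empty or has an explicit Hausdorff codimension, depending only on the moduli of the eigenvalues of $B$, and infinite Hausdorff measure in the critical dimension. If $B$ has an eigenvalue inside the unit circle, we obtain a zero--infinity law for general Hausdorff measures. We also show that, for any lattice in $\R^n$ with $n\ge3$, the dilations that admit no minimally supported frequency (MSF) wavelet form a set of Hausdorff and packing dimension exactly $n^2-\frac12$. For a fixed dilation with $|\det B|>1$, the lattices without an MSF wavelet have codimension greater than $\frac12$, and this constant is optimal.
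\end{abstract}

\section{Introduction}

Given a matrix $A\in\GL$ and a full rank lattice $\Gamma\subset\R^n$, a function $\psi\in L^2(\R^n)$ is an orthonormal wavelet if the functions $|\det A|^{j/2}\psi(A^j\cdot-\gamma)$, $j\in\Z$, $\gamma\in\Gamma$, form an orthonormal basis. The simplest examples come from tilings. Let $B=A^T$ and let $\Gamma^*$ be the dual lattice. A measurable set $W$ is a \emph{wavelet set} for $(B,\Gamma^*)$ if both $\{B^jW\}_{j\in\Z}$ and $\{W+\gamma\}_{\gamma\in\Gamma^*}$ tile $\R^n$ up to null sets. Any $\psi$ with $|\hat\psi|=|W|^{-1/2}\mathbf 1_W$ is then an orthonormal wavelet, called an \emph{MSF wavelet} associated with $(A,\Gamma)$. For expanding dilations such wavelets always exist, by a theorem of Dai, Larson, and Speegle \cite{DLS}.

For other dilations the position of the lattice matters. This emerged in the work of Speegle \cite{Sp} and of Ionascu and Wang \cite{IW}, who settled the existence problem in the plane. Bownik and Lemvig \cite{BL} isolated the following condition. They showed that, when it holds for $(B,\Gamma^*)$, Parseval wavelet frames are characterized by the equations of Hern\'andez, Labate, and Weiss \cite{HLW}.

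\begin{definition}
Let $B\in\GL$ and $|\det B|>1$. The pair $(B,\Gamma)$ satisfies the \emph{lattice counting estimate} if there is a constant $C$ with
\begin{equation}\label{lce}
\#\big(\Gamma\cap B^j\B(0,1)\big)\le C\max(1,|\det B|^j)\qquad\text{for all }j\in\Z.
\end{equation}
Here $\B(x,r)$ is the open ball with center $x$ and radius $r$.
\end{definition}

The main theorem of \cite{BL} says that, for every such $B$ and every lattice $\Lambda$, the pair $(B,U\Lambda)$ satisfies \eqref{lce} for almost all $U\in\SO$. It is deduced there that \eqref{lce} holds, and that MSF wavelets exist, for almost all lattices if the dilation is fixed, and for almost all dilations if the lattice is fixed. Since then, Bownik and Speegle \cite{BS} have characterized the pairs admitting a wavelet set by the divergence of a series. Van Velthoven and Voigtlaender \cite{VV} have shown that the characterizing equations can fail for exceptional pairs. These results leave open how large the exceptional sets are.

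In this paper we answer this question for the lattice counting estimate. Let $\chi_1\ge\dots\ge\chi_n$ be the logarithms of the moduli of the eigenvalues of $B$, listed with multiplicity. We show in Theorem~\ref{thm:dim} that the exceptional set of rotations, if it is not empty, has Hausdorff codimension
\begin{equation}\label{kappa}
\kappa(B)=\max_{k:\ \chi_k>0}\ \frac{k\chi_k+\chi_{k+1}+\dots+\chi_n}{\chi_k-\chi_n}
\end{equation}
and infinite measure in the critical dimension. The same holds in the space of lattices. Complex eigenvalues and Jordan blocks are allowed. If $\chi_n<0$, an explicit series decides whether a general Hausdorff measure of this set is zero or infinite (Theorem~\ref{thm:law}).

For a fixed lattice it follows that the dilations violating \eqref{lce} form a set of full dimension $n^2$. The exceptions to the existence of MSF wavelets are much rarer. We show in Theorem~\ref{thm:msf} that they have dimension exactly $n^2-\frac12$ if $n\ge3$. For a fixed dilation, the rotations and the lattices without an MSF wavelet have codimension greater than $\frac12$, and no larger constant works for all dilations. We do not determine this last codimension for each individual dilation.

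Our arguments draw on metric diophantine approximation. For $n=2$, formula \eqref{kappa} amounts to the Jarn\'{\i}k--Besicovitch theorem. With one contracting direction it agrees with Rynne's formula for weighted approximation \cite{Ry}. See \cite{WW,He2} for weighted linear forms, and \cite{FZ,Zh} for related shrinking target problems for diagonalizable flows. Our lower bound follows the idea of mass transference \cite{BV,KR,He1}. The MSF problem is related to singular vectors. The number $\frac12$ is the limiting value of the codimension $1/(1+\max_iw_i)$ of weighted singular vectors, found by Liao, Shi, Solan, and Tamam \cite{LSST} in the plane and extended in \cite{KP,YZ}. Singularity alone does not exclude wavelet sets, however. For that we construct trajectories that diverge at an exponential rate.

\section{Short vectors in dilated lattices}

In this section we express both problems through the length $\lambda_1(L)$ of a shortest non-zero vector of a lattice $L$.

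Throughout, $n\ge2$ and lattices have full rank. The letter $G$ stands for any one of the groups $\SO$, $\SL$, $\GL$, with a Riemannian metric, and $d=\dim G$. Since $\SL$ is a covering space of the space of unimodular lattices, our statements for $G=\SL$ apply to that space as well. The Hausdorff and the packing dimension both increase by $k$ under multiplication by $\R^k$. Hence both codimensions are preserved under taking preimages by a surjective submersion. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

Let $N(L)=\#(L\cap\B(0,1))$. An open ball of radius $r/2$ contains at most $\#(L\cap\B(0,r))$ points of $L$. Covering by such balls and applying Poisson summation, we get
\begin{equation}\label{poisson}
\#(L\cap\B(0,r))\asymp N(L)\asymp\sum_{v\in L}e^{-\pi|v|^2}\asymp\frac{N(L^*)}{\covol L},
\end{equation}
with constants depending only on $n$ and $r$.

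\begin{proposition}\label{prop:short}
Let $|\det B|>1$. Then $(B,\Gamma)$ satisfies \eqref{lce} if and only if
\[
\inf_{j\ge0}\lambda_1(B^j\Gamma)>0\qquad\text{and}\qquad\inf_{j\ge0}\lambda_1\big((B^T)^j\Gamma^*\big)>0.
\]
\end{proposition}

\begin{proof}
The left side of \eqref{lce} equals $N(B^{-j}\Gamma)$, which is comparable to $|\det B|^jN((B^T)^j\Gamma^*)$ by \eqref{poisson}. So \eqref{lce} says that $N(B^j\Gamma)$ and $N((B^T)^j\Gamma^*)$ are bounded for $j\ge0$. It remains to note that $\lambda_1(L)^{-1}\le N(L)\lesssim1+\lambda_1(L)^{-n}$.
\end{proof}

In particular, there are no exceptional lattices if $\sup_{j\ge0}\|B^{-j}\|<\infty$. By \cite[Proposition 2.2]{BL}, these are the dilations called \emph{expanding on a subspace}. For all other $B$ with $|\det B|>1$, the Jordan form shows that $\|B^{-j}\|\to\infty$ and $\chi_n\le0<\chi_1$.

There are no wavelet sets if $|\det B|=1$, see \cite[Theorem 4]{LaSST}, and $B$ and $B^{-1}$ have the same wavelet sets. The remaining case is covered by the theorem of Bownik and Speegle \cite[Theorem 1.4]{BS}.

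\begin{theorem}
Let $|\det B|>1$. The pair $(B,\Gamma)$ has a wavelet set if and only if $\sum_{j\ge1}1/N(B^j\Gamma)=\infty$.
\end{theorem}

We use it through the following consequence, valid for $|\det B|>1$:
\begin{equation}\label{sandwich}
\sum_{j\ge1}\lambda_1(B^j\Gamma)<\infty
\ \Longrightarrow\ (B,\Gamma)\text{ has no wavelet set}
\ \Longrightarrow\ \lambda_1(B^j\Gamma)\to0.
\end{equation}

The pairs $(g^{-1}Bg,\Gamma)$ and $(B,g\Gamma)$ are equivalent for both problems. Together with the next lemma, this lets us pass from varying lattices to varying dilations.

\begin{lemma}\label{lem:vary}
Let $B\in\GL$ have $n$ distinct eigenvalues and let $\tau>0$. Let $Z_\tau$ be the manifold of all $B'\in\GL$ that commute with $B$, have distinct eigenvalues, and satisfy $\|(B'B^{-1})^{\pm1}\|<e^\tau$. Then $\Psi(g,B')=g^{-1}B'g$ is a submersion of $\GL\times Z_\tau$ onto a neighborhood of $B$. For $B'\in Z_\tau$, $j\ge0$, and every lattice $L$,
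\begin{equation}\label{compare}
\lambda_1\big((e^{-\tau}B)^jL\big)\le\lambda_1\big((B')^jL\big)\le\lambda_1\big((e^{\tau}B)^jL\big),
\end{equation}
and the same holds for the transposed matrices.
\end{lemma}

\begin{proof}
The matrices $B$ and $B'$ have the same commutant. So the range of the differential of $\Psi$ at $(I,B')$ is the sum of the range and the kernel of $X\mapsto B'X-XB'$. This operator is diagonalizable over $\mathbb C$, so the sum is the whole matrix space. Other points are reached by conjugation. Finally, \eqref{compare} follows from $(B')^j=(B'B^{-1})^jB^j$.
\end{proof}

\section{Exceptions to the lattice counting estimate}

In this section we fix a lattice $\Lambda$ and a dilation $B$ with $|\det B|>1$ that is not expanding on a subspace. We study the set
\[
\cE(B,\Lambda)=\{g\in G:\ (B,g\Lambda)\text{ does not satisfy \eqref{lce}}\}.
\]
The term $k=1$ in \eqref{kappa} shows that $\kappa(B)>0$. Each numerator in \eqref{kappa} is at most $(n-1)\chi_k+\chi_n$. Thus $\kappa(B)\le n-1$, and the inequality is strict if $\chi_n<0$, which is automatic for $n=2$. Hence $0<\kappa(B)<d$.

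\begin{theorem}\label{thm:dim}
The set $\cE=\cE(B,\Lambda)$ is a dense $G_\delta$ subset of $G$. For every non-empty open set $O\subset G$,
\[
\dim_H(\cE\cap O)=d-\kappa(B)\qquad\text{and}\qquad\cH^{d-\kappa(B)}(\cE\cap O)=\infty.
\]
\end{theorem}

We deduce this from a result on general Hausdorff measures $\cH^f$. By a \emph{gauge} we mean a continuous increasing function $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$ such that $\phi(r)=r^d/f(r)$ is non-decreasing and $\phi(0+)=0$. Let $\alpha_1(j)\ge\dots\ge\alpha_n(j)$ be the singular values of $B^{-j}$, and put
\begin{equation}\label{V}
V_j(r)=\prod_{i=1}^n\max\big(r\alpha_1(j),\alpha_i(j)\big)=\max_{0\le k\le n}\|\wedge^kB^{-j}\|\,\big(r\|B^{-j}\|\big)^{n-k},
\end{equation}
\[
p_j=\inf_{0<r\le1}\frac{V_j(r)}{\phi(r)}.
\]

\begin{theorem}\label{thm:law}
Let $f$ be a gauge and let $O\subset G$ be open and non-empty.
\begin{enumerate}[(i)]
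\item If $\sum_{j\ge1}p_j<\infty$, then $\cH^f(\cE(B,\Lambda))=0$.
\item If $\sum_{j\ge1}p_j=\infty$ and $\chi_n<0$, then $\cH^f(\cE(B,\Lambda)\cap O)=\infty$. The same conclusion holds for $\chi_n=0$ if $\limsup_jp_j>0$.
\end{enumerate}
\end{theorem}

\subsection{Measure estimates}

We work in a chart. Let $\Phi$ be a diffeomorphism of $\R^d$ onto an open subset of $G$, and let $\Omega=\B(0,1)\subset\R^d$. Constants may depend on $\Phi$ and $\Lambda$. For $\gamma\in\R^n\setminus\{0\}$ put $\pi_\gamma(x)=\Phi(x)\gamma/|\Phi(x)\gamma|$. Since $G\supset\SO$, these maps are submersions into the sphere $S^{n-1}$. They form a compact family, as they depend only on $\gamma/|\gamma|$. Let $\sigma$ be the surface measure. The implicit function theorem and Fubini's theorem give $C,r_0>0$ such that, uniformly in $\gamma$, $x\in\Omega$, $0<r\le r_0$, and Borel sets $S\subset S^{n-1}$,
\begin{align}
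|\B(x,r)\cap\pi_\gamma^{-1}(S)|&\lesssim r^{d-n+1}\sigma\big(S\cap\B(\pi_\gamma(x),Cr)\big),\label{sub1}\\
|\B(x,Cr)\cap\pi_\gamma^{-1}(S)|&\gtrsim r^{d-n+1}\sigma\big(S\cap\B(\pi_\gamma(x),r)\big).\label{sub2}
\end{align}

\begin{lemma}\label{lem:box}
The following estimates hold uniformly over all orthonormal coordinate systems in $\R^n$ and all $t_1,\dots,t_n\in(0,\infty]$.
\begin{enumerate}[(i)]
\item For $\gamma\ne0$ and every ball $D\subset\R^d$ of radius $r\le1$,
\[
|\{x\in D\cap\Omega:\ |(\Phi(x)\gamma)_i|\le t_i\text{ for all }i\}|\lesssim r^d\prod_{i=1}^n\min\Big(1,\frac{t_i}{r|\gamma|}\Big).
\]
\item The set of $x\in\Omega$ for which some $\gamma\in\Lambda$ satisfies $0<|\gamma|\le T$ and $|(\Phi(x)\gamma)_i|\le t_i$ for all $i\ge2$ has measure $\lesssim Tt_2\cdots t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may cover $D\cap\Omega$ by boundedly many balls, and so assume that $D$ has center in $\Omega$ and $r\le r_0$. Let $S$ be the image under $\pi_\gamma$ of the set in question. The set $\{sw:w\in S,\ 1\le s\le1+r\}$ has volume at least $r\sigma(S)$. As $|\Phi(x)\gamma|\asymp|\gamma|$, it lies in a box with sides $\lesssim\min(r,t_i/|\gamma|)$. Now (i) follows from \eqref{sub1}. For (ii), apply (i) with $D=\Omega$ and $t_1=\infty$, and use $\sum_{\gamma\in\Lambda,\,0<|\gamma|\le T}|\gamma|^{1-n}\lesssim T$.
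\end{proof}

For $0<\ve\le1$ define the open sets
\[
E_j(\ve)=\{x\in\Omega:\lambda_1(B^j\Phi(x)\Lambda)<\ve\},\qquad E_j=E_j(1),\qquad O_\ve=\bigcup_{j\ge0}E_j(\ve).
\]
When $j$ is given, we write $\alpha_i=\alpha_i(j)$ and use the principal axes of $B^{-j}\B(0,1)$ as coordinate axes. Thus $|B^jv|^2=\sum_i(v_i/\alpha_i)^2$.

Suppose that $x\in\Omega$ is at distance at most $Kr$ from $E_j$. Then there is $\gamma\in\Lambda$ with $0<|\gamma|\lesssim\alpha_1$ and $|(\Phi(x)\gamma)_i|\lesssim\max(r\alpha_1,\alpha_i)$ for all $i$. By Lemma~\ref{lem:box}(ii), for each fixed $K$,
\begin{equation}\label{nbhd}
|\{x\in\Omega:\dist(x,E_j)\le Kr\}|\lesssim V_j(r),\qquad0<r\le1.
\end{equation}

\subsection{The zero--infinity law}

Estimate \eqref{nbhd} suffices for the convergence case. For the divergence case we use the following notion.

\begin{definition}
An open set $O\subset\Omega$ is \emph{$f$-thick} if it has the following property for every open ball $D\subset\Omega$. Whenever countably many open balls with radii $r_i$ cover $O\cap D$ and $\sum_if(r_i)<\infty$, they cover almost all of $D$.
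\end{definition}

The next lemma is a variant of the large intersection principle of Falconer \cite{Fa} and of the Hausdorff content criterion of He \cite{He1}. We prove the form that we need.

\begin{lemma}\label{lem:inter}
If $O^1,O^2,\dots$ are $f$-thick, then $\cH^f(\bigcap_lO^l)=\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then $\bigcap_lO^l$ has covers by balls $D_i=\B(x_i,r_i)$ with $\sum f(r_i)$ bounded and $\sup r_i$ arbitrarily small. Put $D_i'=\B(x_i,3r_i)$. As $\phi(0+)=0$, we can fix such a cover with $\sum|D_i'|<|\Omega|$. Call an open ball $D\subset\Omega$ \emph{light} if
\[
\sum_{i:\ D_i\cap D\ne\emptyset}|D_i'|<|D|.
\]
Thus $\Omega$ is light. We claim that for each light $D$ and each $l$ there are arbitrarily small light balls with closure in $D\cap O^l$. Given this, we obtain nested light balls shrinking to a point of $\bigcap_lO^l$. That point lies in some $D_i$, so the small balls of the sequence are not light, a contradiction.

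Assume that the claim fails for $D$ and $l$. Let $I=\{i:D_i\cap D\ne\emptyset\}$ and $Y=(D\cap O^l)\setminus\bigcup_{i\in I}D_i'$, and let $\delta>0$. Each $x\in Y$ is the center of a ball $\B(x,r)\subset D$ with $r<\delta$ that is not light. If $D_i$ meets this ball, then $3r_i\le|x-x_i|<r+r_i$, so $r_i<r$ and $x_i\in\B(x,2r)$. Summing over these $i$, we have $r^d\le3^d\sum r_i^d$. Since $\phi(r_i)\le\phi(r)$, this gives
\[
f(r)\le3^d\sum_{i:\ x_i\in\B(x,2r)}f(r_i).
\]
By Vitali's lemma there is a countable subfamily for which the balls $\B(x,2r)$ are disjoint and the balls $\B(x,10r)$ cover $Y$. For this subfamily $\sum f(10r)\le30^d\sum_if(r_i)$, so the balls $\B(x,10r)$ have total volume $\lesssim\phi(10\delta)$. Adding the balls $D_i'$, $i\in I$, we get a cover of $D\cap O^l$ with finite $f$-sum. For small $\delta$ its total volume is less than $|D|$. This contradicts the thickness of $O^l$.
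\end{proof}

\begin{lemma}\label{lem:thick}
Under either hypothesis of Theorem~\ref{thm:law}(ii), the set $O_\ve$ is $f$-thick for every $0<\ve\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the scales.} For large $j$ we have $V_j(0)=|\det B|^{-j}<1<V_j(1)$, so there is a unique $\rho_j\in(0,1)$ with $V_j(\rho_j)=1$. By \eqref{V},
\begin{equation}\label{rho}
\rho_j=\|B^{-j}\|^{-1}\min_{0\le k<n}\|\wedge^kB^{-j}\|^{-1/(n-k)}\le\|B^{-j}\|^{-1}\to0.
\end{equation}
Put $\beta=\rho_j\alpha_1$, and define $k=k(j)\in\{1,\dots,n-1\}$ by $\alpha_k\ge\beta>\alpha_{k+1}$. Then $\alpha_1\cdots\alpha_k\beta^{n-k}=1$, and for $r\le\rho_j$,
\begin{equation}\label{Vsmall}
V_j(r)=\prod_{i>k}\max\Big(\frac r{\rho_j},\frac{\alpha_i}\beta\Big)\le\max\Big(\frac r{\rho_j},|\det B|^{-j}\Big).
\end{equation}
The inequality holds because all factors are at most $1$, and either one of them equals $r/\rho_j$ or the product equals $V_j(0)$.

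For each $0<\tau<\frac12$ there is a set $J$ of integers, with $\min J$ as large as we like, such that
\begin{equation}\label{J}
\sum_{j\in J}p_j=\infty\qquad\text{and}\qquad\rho_j\le\tau\rho_l\quad\text{for }l<j\text{ in }J.
\end{equation}
If $\limsup p_j>0$, take a sparse sequence along which $p_j$ is bounded below. Now let $\chi_n<0$. By the Jordan form, each norm in \eqref{rho} is comparable to a power of $j$ times an exponential. Hence $\rho_j\asymp j^ae^{-bj}$ with $a\in\R$ and $b\ge-\chi_n>0$. For a large modulus, choose a residue class along which $\sum p_j$ diverges, and let $J$ be a tail of it.

\emph{Step 2: a local estimate.} Let balls $D_i$ with radii $r_i$ cover $O_\ve\cap D$, and suppose that $F=D\setminus\bigcup D_i$ has positive measure. We must show that $\sum f(r_i)=\infty$. By the theorems of Lebesgue and Egorov, there is a compact set $F_0\subset F$ of positive measure on which the density of $F$ in $\B(x,r)$ tends to $1$ uniformly as $r\to0$. From now on constants may depend on $\ve$ and $F_0$, but not on $j$ or $\tau$.

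Let $\ve'=\ve/(4n)$. Minkowski's theorem gives a constant $C_0$ such that for each $x\in\Omega$ there is $\gamma\in\Lambda\setminus\{0\}$ for which $v=\Phi(x)\gamma$ satisfies
\[
|v_i|\le\ve'\alpha_i\quad(i\le k),\qquad|v_i|\le C_0\beta\quad(i>k).
\]
By Lemma~\ref{lem:box}(ii), the points $x$ admitting such a $\gamma$ with $|\gamma|\le\theta\alpha_1$ form a set of measure $\lesssim\theta$. Fix $\theta>0$ so that this measure is at most $|F_0|/4$, and call the other points of $F_0$ \emph{$j$-good}.

Let $j$ be large and let $x$ be $j$-good, so that $|v|\asymp|\gamma|\asymp\alpha_1$. The box
\[
\Pi=\{w\in\R^n:\ |w_i-v_i|<\ve'\beta\ (i\le k),\ \ |w_i|<\ve'\alpha_i\ (i>k)\}
\]
lies within distance $O(\beta)$ of $v$. So its radial projection $S\subset S^{n-1}$ lies within distance $O(\rho_j)$ of $\pi_\gamma(x)$, and polar coordinates give $|\Pi|\lesssim\beta\alpha_1^{n-1}\sigma(S)$. By \eqref{sub2}, there is a constant $C_1$ such that
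\[
X_j(x)=\B(x,C_1\rho_j)\cap\pi_\gamma^{-1}(S)\qquad\text{satisfies}\qquad|X_j(x)|\gtrsim\rho_j^d\prod_{i>k}\frac{\alpha_i}\beta.
\]
For $x'\in X_j(x)$ we have $\Phi(x')\gamma=sw$ with $w\in\Pi$ and $s=1+O(\rho_j)\le2$. Hence $|(\Phi(x')\gamma)_i|\le4\ve'\alpha_i$ for all $i$, and so $X_j(x)\subset D\cap E_j(\ve)$. By Lemma~\ref{lem:box}(i) and \eqref{Vsmall}, every ball $D'$ of radius $r\le\rho_j$ satisfies
\[
\frac{|X_j(x)\cap D'|}{|X_j(x)|}\lesssim\frac{r^d}{\rho_j^d}\prod_{i>k}\min\Big(\frac\beta{\alpha_i},\frac{\rho_j}r\Big)=\frac{r^d}{\rho_j^dV_j(r)}\le\frac{f(r)}{\rho_j^dp_j}.
\]

Put $K=C_1+2$. Every $D_i$ that meets $X_j(x)$ has $r_i\le\rho_j$. Otherwise $\B(x,K\rho_j)$ would contain a ball of radius $\rho_j$ disjoint from $F$, which is impossible for large $j$ by the choice of $F_0$. These balls $D_i$ therefore lie in $\B(x,K\rho_j)$. Since they cover $X_j(x)$,
\begin{equation}\label{local}
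\sum_{i:\ D_i\cap X_j(x)\ne\emptyset}f(r_i)\gtrsim p_j\rho_j^d.
\end{equation}

\emph{Step 3: summation.} Take $J$ as in \eqref{J} and let $j\in J$. By \eqref{nbhd} and \eqref{Vsmall}, the points of $\Omega$ within distance $K\rho_j$ of some $E_l$ with $l\in J$, $l<j$, form a set of measure
\[
\lesssim\sum_{l\in J,\ l<j}\Big(\frac{\rho_j}{\rho_l}+|\det B|^{-l}\Big)\lesssim\tau+|\det B|^{-\min J}.
\]
Choose $\tau$ and $J$ so that this measure is at most $|F_0|/4$. The remaining $j$-good points have measure at least $|F_0|/2$. Among them we select $\gtrsim\rho_j^{-d}$ points $x$ for which the balls $\B(x,K\rho_j)$ are disjoint. Let $I_j$ be the set of $i$ such that $D_i$ meets one of the corresponding sets $X_j(x)$. By \eqref{local}, $\sum_{i\in I_j}f(r_i)\gtrsim p_j$. If $i\in I_j$, then $D_i$ meets $E_j$, but it meets no $E_l$ with $l\in J$, $l<j$. So the sets $I_j$ are pairwise disjoint, and $\sum_if(r_i)\gtrsim\sum_{j\in J}p_j=\infty$.
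\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $\cE^+(B,\Lambda)=\{g\in G:\inf_{j\ge0}\lambda_1(B^jg\Lambda)=0\}$. By Proposition~\ref{prop:short},
\begin{equation}\label{union}
\cE(B,\Lambda)=\cE^+(B,\Lambda)\cup\{g\in G:\ (g^T)^{-1}\in\cE^+(B^T,\Lambda^*)\}.
\end{equation}
The map $g\mapsto(g^T)^{-1}$ is a diffeomorphism of $G$, and $B$ and $B^T$ give the same numbers $p_j$. So it suffices to prove the theorem for $\cE^+(B,\Lambda)$. Countably many sets $\Phi(\Omega)$ cover $G$, and each non-empty open set contains one. In such a chart $\cE^+(B,\Lambda)$ becomes
\[
\bigcap_{l\ge1}O_{1/l}\subset\limsup_{j\to\infty}E_j.
\]
Part (ii) now follows from Lemmas~\ref{lem:inter} and \ref{lem:thick}. By \eqref{nbhd}, a maximal $r$-separated subset of $E_j$ has $\lesssim r^{-d}V_j(r)$ points. Thus $E_j$ has a cover by balls with $f$-sum $\lesssim p_j$, and the Hausdorff--Cantelli lemma gives (i).
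\end{proof}

\subsection{The Hausdorff dimension}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Write $\kappa=\kappa(B)$ and $\ell(u)=\sum_{i=1}^n\min(u,\chi_i)$. The numerator in \eqref{kappa} is $\ell(\chi_k)$. We have
\begin{equation}\label{ell}
\ell(u)\le\kappa\,(u-\chi_n)\qquad\text{for all }u\ge\chi_n.
\end{equation}
Indeed, $\ell$ is affine between consecutive $\chi_k$ and constant beyond $\chi_1$, so it suffices to check $u=\chi_k$. For $\chi_k>0$ this is the definition of $\kappa$, and for $\chi_k\le0$ we have $\ell(\chi_k)\le0$.

Write $r\in(0,1]$ as $r=e^{-j(u-\chi_n)}$. Replacing each norm in \eqref{V} by the spectral radius gives
\[
V_j(r)\ge\prod_{i=1}^n\max(re^{-j\chi_n},e^{-j\chi_i})=e^{-j\ell(u)}\ge r^\kappa.
\]
So $p_j\ge1$ for the gauge $f(r)=r^{d-\kappa}$, and Theorem~\ref{thm:law}(ii) gives $\cH^{d-\kappa}(\cE\cap O)=\infty$.

By the spectral radius formula, we also have $V_j(r)\le e^{-j\ell(u)+o(j)}$. Take $u=\chi_k$, where $k$ attains the maximum in \eqref{kappa}. For $f(r)=r^{d-t}$ with $0<t<\kappa$ this yields
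\[
p_j\le\exp\big(-j(\kappa-t)(\chi_k-\chi_n)+o(j)\big).
\]
Hence $\cH^{d-t}(\cE)=0$ by Theorem~\ref{thm:law}(i). Finally, both sets on the right of \eqref{union} are $G_\delta$ sets, and $\cE$ meets every non-empty open set.
\end{proof}

We can now let the dilation vary.

\begin{corollary}\label{cor:dil}
Fix a lattice $\Gamma$. Let $\mathcal X$ be the set of $B'\in\GL$ with $|\det B'|>1$ such that $(B',\Gamma)$ does not satisfy \eqref{lce}. If $B$ has distinct eigenvalues, $|\det B|>1$, and $\chi_n<0$, then
\[
\lim_{r\to0}\dim_H\{B'\in\mathcal X:\|B'-B\|<r\}=n^2-\kappa(B).
\]
In particular, $\dim_H\mathcal X=n^2$.
\end{corollary}

\begin{proof}
Take $G=\GL$ and a small $\tau>0$. By Proposition~\ref{prop:short} and Lemma~\ref{lem:vary},
\[
\cE(e^\tau B,\Gamma)\times Z_\tau\subset\Psi^{-1}(\mathcal X)\subset\cE(e^{-\tau}B,\Gamma)\times Z_\tau.
\]
By Theorem~\ref{thm:dim}, the limit lies between $n^2-\kappa(e^\tau B)$ and $n^2-\kappa(e^{-\tau}B)$. By \eqref{ell}, $\kappa=\max_{0\le u\le\chi_1}\ell(u)/(u-\chi_n)$, which is continuous where $\chi_n<0$. Letting $\tau\to0$ gives the formula. The last claim follows since $\kappa(B)\le\log|\det B|/|\chi_n|$ can be arbitrarily small.
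\end{proof}

\section{Exceptions to the existence of MSF wavelets}

In this section we sharpen the almost everywhere existence of MSF wavelets in \cite[Theorem 4.9]{BL}. In contrast with Corollary~\ref{cor:dil}, the codimension of the exceptional sets stays away from zero.

\begin{theorem}\label{thm:msf}
Let $n\ge3$ and let $\Lambda\subset\R^n$ be a lattice.
\begin{enumerate}[(i)]
\item Let $|\det A|>1$, and let $\chi_1\ge\dots\ge\chi_n$ be the logarithms of the moduli of the eigenvalues of $A$. The set of $g\in G$ for which there is no MSF wavelet associated with $(A,g\Lambda)$ is empty if $\chi_n>0$. Otherwise its packing dimension is at most
\[
d-\frac{\sum_{i=1}^n\max(\chi_i,0)}{\chi_1-\chi_n}<d-\frac12.
\]
\item For every $\delta>0$ there is an $A$ with $|\det A|>1$ for which the set in (i) has Hausdorff dimension greater than $d-\frac12-\delta$.
\item The set of $A\in\GL$ for which there is no MSF wavelet associated with $(A,\Lambda)$ has Hausdorff and packing dimension $n^2-\frac12$.
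\end{enumerate}
\end{theorem}

The restriction $n\ge3$ is needed. For $n=2$, the characterization in \cite{IW} shows that the set in (iii) lies in a countable union of hypersurfaces, and its dimension is $3$.

Let $\cT$ be the group of invertible lower triangular matrices. Multiplication $\cT\times G\to\GL$ is a surjective submersion. Consequently,
\begin{equation}\label{Tinv}
\text{if }X\subset\GL\text{ and }\cT X=X,\text{ then }\operatorname{codim}_G(X\cap G)=\operatorname{codim}_{\GL}X
\end{equation}
for both notions of dimension. If $D$ is diagonal with positive non-increasing entries, then $D^jPD^{-j}$ stays in a compact subset of $\cT$ for $j\ge0$ and $P$ in a compact subset of $\cT$. So \eqref{Tinv} applies to sets defined by the decay of $\lambda_1(D^jg\Lambda)$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $|\det B|>1$ and $\chi_n\le0$. Then $\{g\in G:\lambda_1(B^jg\Lambda)\to0\}$ has packing codimension at least $\sum_i\max(\chi_i,0)/(\chi_1-\chi_n)$.
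\end{proposition}

We use the height functions of Eskin, Margulis, and Mozes \cite{EMM}, following their application to singular matrices by Kadyrov, Kleinbock, Lindenstrauss, and Margulis \cite{KKLM}. For diagonal flows of determinant one, bounds of this type are given in \cite{So,AG}.

For $M\in\GL$ and a subspace $V$, let $J_M(V)$ be the factor by which $M$ multiplies volumes in $V$. We write $\E_k$ for the rotation invariant average over $k$-dimensional subspaces of $\R^n$.

\begin{lemma}\label{lem:avg}
Let $1\le p<n$, $0<\theta<1$, and $b_k=\min\big(\frac kp,\frac{n-k}{n-p}\big)$ for $0\le k\le n$. There is $C=C(n,\theta)$ such that, for $|\det M|\ge1$ and $1\le k<n$,
\[
\E_k\,J_M(V)^{-\theta/b_k}\le C\|\wedge^pM\|^{-\theta}.
\]
\end{lemma}

\begin{proof}
First let $k=p$. By the singular value decomposition, we may assume that $M$ is diagonal with positive non-increasing entries. Let $V$ be spanned by the columns $x_1,\dots,x_p$ of a standard Gaussian $n\times p$ matrix with top $p\times p$ block $X$. Then $J_M(V)\ge c(V)\|\wedge^pM\|$, where $c(V)$ is defined by $|\det X|=c(V)\,|x_1\wedge\dots\wedge x_p|$. The last two factors are independent, by rotation invariance. Moreover, $|\det X|$ is a product of independent chi variables with $1,\dots,p$ degrees of freedom, so $\E|\det X|^{-\theta}<\infty$. Hence $\E_p\,c(V)^{-\theta}<\infty$.

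Next let $k<p$ and let $W$ be a $p$-dimensional subspace. The tangent space at $V$ of the Grassmannian of $k$-planes in $W$ is $\operatorname{Hom}(V,W/V)$. So the map $V\mapsto MV$ onto the Grassmannian of $MW$ has Jacobian
\[
\big(J_M(W)/J_M(V)\big)^kJ_M(V)^{-(p-k)}=J_M(W)^kJ_M(V)^{-p}.
\]
Thus the average of $J_M(V)^{-p}$ over $V\subset W$ equals $J_M(W)^{-k}$, an identity of Furstenberg and Tzkoni \cite{FT}. By Jensen's inequality, the average of $J_M(V)^{-\theta p/k}$ is at most $J_M(W)^{-\theta}$. Averaging over $W$ gives the claim. So far we have not used the condition on $\det M$.

Finally let $k>p$ and put $M'=(M^T)^{-1}$. Then $J_M(V)=|\det M|\,J_{M'}(V^\perp)$ and $\|\wedge^{n-p}M'\|=\|\wedge^pM\|/|\det M|$. The previous case, applied to $M'$ and $n-k<n-p$, bounds the average by $C|\det M|^{\theta-\theta/b_k}\|\wedge^pM\|^{-\theta}$. This suffices, since $b_k\le1$.
\end{proof}

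\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\emph{Step 1: reduction.} Let $MBM^{-1}$ be the real Jordan form of $B$, ordered by decreasing moduli of the eigenvalues. For small $\tau>0$ let $D=\diag(e^{\chi_i-i\tau})_{i=1}^n$. Then $D^jMB^{-j}$ is bounded for $j\ge0$. So $\lambda_1(B^jg\Lambda)\to0$ implies that $Mg$ belongs to
\[
X=\{g\in\GL:\lambda_1(D^jg\Lambda)\to0\}.
\]
Write $M=PU$ with $P\in\cT$ and $U\in\SO$. Since $\cT X=X$, our set is contained in $U^{-1}(X\cap G)$. We use \eqref{Tinv}, let $\tau\to0$, and change notation. It then suffices to show the following. If $D=\diag(e^{\chi_i})$ with $\chi_1>\dots>\chi_n$ and $\det D>1$, and if $1\le p<n$, then $X$ has packing codimension at least $\Xi/(\chi_1-\chi_n)$, where $\Xi=\chi_1+\dots+\chi_p>0$.

Let $\cN$ be the group of upper triangular unipotent matrices, and put $\cN_r=\{h\in\cN:\|h-I\|<r\}$. For any $g_0$, the map $(P,h)\mapsto Phg_0$ is a diffeomorphism of $\cT\times\cN_1$ onto a neighborhood of $g_0$. So it suffices to bound the codimension in $\cN$ of
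\[
X_0=\{h\in\cN_1:\lambda_1(D^jhL_0)\to0\}
\]
for each lattice $L_0$. After rescaling, $\covol L_0=1$.

\emph{Step 2: a height function.} Fix $0<\theta<1$ and a large integer $t$. Let $\nu$ be the Haar measure of $\cN$, restricted to $\cN_3$ and normalized. We have $J_{D^tPg}(V)\asymp J_{D^tg}(V)$ uniformly in $t$, $g$, $V$, and $P$ in a compact subset of $\cT$. Integrate over a relatively compact open subset of $\GL$, once in the coordinates $\cT\cN$ and once in the coordinates $\cT\,\SO$. Together with Lemma~\ref{lem:avg}, this gives for $\dim V=k$
\begin{equation}\label{contr}
\int J_{D^th}(V)^{-\theta/b_k}\,d\nu(h)\lesssim\int_{\SO}J_{D^t}(UV)^{-\theta/b_k}\,dU\lesssim e^{-\theta\Xi t},
\end{equation}
with constants independent of $t$ and $V$.

Let $\omega\ge1$ bound $1/J_{D^th}(V)$ for all $V$ and all $h\in\cN_3$, and put $\ve=e^{-\Xi t}/\omega$. Let $L$ be a lattice with $\covol L\ge1$. For a subspace $V$ spanned by vectors of $L$, let $d_L(V)$ be the covolume of $L\cap V$ in $V$, with $d_L(\{0\})=1$. By \cite[Lemma 5.6]{EMM},
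\[
d_L(V)\,d_L(V')\ge d_L(V\cap V')\,d_L(V+V').
\]
Let $V_k$ minimize $d_L$ among such subspaces of dimension $k$, and define
\[
F(L)=\max\Big(1,\ \max_{1\le k<n}\big(\ve^{k(n-k)}/d_L(V_k)\big)^{\theta/b_k}\Big).
\]
Then $d_L(V_k)\ge\ve^{k(n-k)}F(L)^{-b_k/\theta}$ for all $0\le k\le n$. Let $V\ne V_k$ be another such subspace of dimension $k$, so that $\dim(V\cap V_k)=k-i$ with $i\ge1$. Since $b_k$ is concave in $k$ and $F\ge1$,
\[
d_L(V)^2\ge d_L(V)\,d_L(V_k)\ge d_L(V_{k-i})\,d_L(V_{k+i})\ge\ve^{2k(n-k)-2i^2}F(L)^{-2b_k/\theta}.
\]
So the contribution of $D^thV$ to $F(D^thL)$ is at most $(\omega\ve)^{\theta/b_k}F(L)\le e^{-\theta\Xi t}F(L)$. Applying \eqref{contr} to the subspaces $V_k$, we get $\int F(D^thL)\,d\nu(h)\le1+Ce^{-\theta\Xi t}F(L)$, with $C$ independent of $t$. Choose $\delta>0$ so that $\lambda_1(L)\le\delta$ implies $F(L)\ge e^{\theta\Xi t}$. With $q=(C+1)e^{-\theta\Xi t}$, we conclude that
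\begin{equation}\label{drift}
\int F(D^thL)\,d\nu(h)\le qF(L)\qquad\text{if }\lambda_1(L)\le\delta.
\end{equation}

\emph{Step 3: iteration.} Let $h_1,h_2,\dots$ be independent with law $\nu$, and put $L_i=D^th_iL_{i-1}$. Fix $i_0$. By \eqref{drift} and $F\ge1$, the probability that $\lambda_1(L_i)\le\delta$ for all $i_0\le i<l$ is $O(q^l)$.

We have $L_l=D^{tl}u_lL_0$, where $u_l=\tilde h_l\cdots\tilde h_1$ and $\tilde h_i=D^{-t(i-1)}h_iD^{t(i-1)}$. The map $h\mapsto D^{-1}hD$ strictly contracts all off-diagonal entries on $\cN$. For large $t$ this has two consequences. First, $\tilde h_l\cdots\tilde h_2\,\cN_3\supset\cN_2$, so the law of $u_l$ agrees with $\nu$ on $\cN_2$. Second, for $i\le l$ the lattice $D^{ti}u_lL_0$ is the image of $L_i$ under a uniformly bounded element of $\cN$.

For $\delta'>0$ let $Y=\{h\in\cN_1:\lambda_1(D^{ti}hL_0)\le\delta'\text{ for all }i\ge i_0\}$, and put $r_l=e^{-tl(\chi_1-\chi_n)}$. If $\|u_l-h\|<r_l$ with $h\in Y$, then $D^{ti}u_lh^{-1}D^{-ti}$ is uniformly bounded for $i\le l$. Hence $\lambda_1(L_i)\le\delta$ for $i_0\le i\le l$, provided that $\delta'$ is small. So the $r_l$-neighborhood of $Y$ has measure $O(q^l)$, and the upper box dimension of $Y$ is at most
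\[
\dim\cN-\frac{\theta\Xi t-\log(C+1)}{t(\chi_1-\chi_n)}.
\]
The sets $Y$ with $i_0=1,2,\dots$ cover $X_0$. Letting $t\to\infty$ and then $\theta\to1$ completes the proof.
\end{proof}

\subsection{The lower bound}

Let $n\ge3$ and $m=n-2$. Write vectors as $(a,b,c)\in\R\times\R^m\times\R$, and let $e_n=(0,0,1)$. For $R>0$, $x\in\R$, and $y,z\in\R^m$ put
\[
D_R=\begin{pmatrix}R&0&0\\0&I_m&0\\0&0&R^{-1}\end{pmatrix},\qquad
h(x,y,z)=\begin{pmatrix}1&z^T&x\\0&I_m&y\\0&0&1\end{pmatrix}.
\]
The matrices $h(x,y,z)$ form a group $H$ of dimension $2m+1$. We have $h(x,y,z)=h(x,y,0)h(0,0,z)$ and $D_Rh(x,y,z)D_R^{-1}=h(R^2x,Ry,Rz)$.

\begin{proposition}\label{prop:lower}
Let $0<\ve<1/(2n^2)$. The set of $g\in G$ such that $\lambda_1(D_Qg\Lambda)=O(Q^{-\ve^2/4})$ as $Q\to\infty$ has Hausdorff codimension at most $\frac12+6n\ve$.
\end{proposition}

We construct a tree of lattice vectors, each of which stays short until its successor becomes short. The idea of choosing the successors of a vector in the lattice projected along it comes from Cheung \cite{Ch}; see also \cite{LSST}.

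Fix $\ve$ as in the proposition. Call a lattice $L$ \emph{$R$-regular} if
\[
\covol L=1,\qquad L\cap\R e_n=c\,\Z e_n\ \text{ for some }c\in[1,2],\qquad\lambda_1(L^*)\ge R^{-2\ve}.
\]

\begin{lemma}\label{lem:step}
There is $R_0=R_0(n,\ve)$ such that, for $R\ge R_0$ and every $R$-regular lattice $L$, there is a finite set $\mathcal C(L,R)\subset H$ with at least $R^{2m+1-3n\ve}$ elements and the following properties.
\begin{enumerate}[(i)]
\item If $h=h(x,y,z)\in\mathcal C(L,R)$, then $|x|\le R^{-1-\ve}$, $|y|\le R^{-\ve}$, $|z|\le1$, and $D_RhL$ is $R$-regular.
\item For distinct $h(x,y,z)$ and $h(x',y',z')$ in $\mathcal C(L,R)$, either $|z-z'|\ge1/R$, or $z=z'$ and $|(R^2(x-x'),R(y-y'))|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$. Put $\eta=R^{-\ve}$ and $s=R^{1/(m+1)}$.

\emph{Step 1: the choice of $z$.} Let $\bar L\subset\R^{m+1}$ be the projection of $L$ along $e_n$. It has covolume $1/c$, and its dual is $\{w\in L^*:w_n=0\}$. Hence $\lambda_1(\bar L^*)\ge\eta^2$. By Minkowski's second theorem, the last successive minimum of $\bar L^*$ is $O(\eta^{-2m})$. So $\#(\bar L^*\cap\B(0,r))\lesssim r^{m+1}$ for $r\ge\eta^{-2m}$, and a dyadic decomposition gives
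\begin{equation}\label{dualsum}
\sum_{w\in\bar L^*,\ 0<|w|\le4s^m}|w|^{-m}\lesssim s^m+\eta^{-2m(m+2)}\lesssim s^m.
\end{equation}
For $|z|\le1$ consider the mutually dual lattices
\begin{align*}
\Delta_z&=\{(s^m(a+z\cdot b),\ b/s):(a,b)\in\bar L\},\\
\Delta_z^*&=\{(a^*/s^m,\ s(b^*-a^*z)):(a^*,b^*)\in\bar L^*\}.
\end{align*}
Suppose that a non-zero $w=(a^*,b^*)\in\bar L^*$ gives a vector of $\Delta_z^*$ of length less than $c_1\le1$. Then $|w|\le2|a^*|+1/s$. For large $R$ we have $1/s\le\eta^2/2\le|w|/2$, so $|w|\le4|a^*|\le4s^m$. Moreover, $z$ lies in the ball with center $b^*/a^*$ and radius $4c_1/(s|w|)$. By \eqref{dualsum}, these balls have total measure $\lesssim c_1^m$. Fixing a small $c_1$, we find a $1/R$-separated set $Z$ of $\gtrsim R^m$ points $z$ with $|z|\le1$ and $\lambda_1(\Delta_z^*)\ge c_1$.

\emph{Step 2: the choice of $x$ and $y$.} Let $z\in Z$. By Mahler's compactness theorem, $\Delta_z=M\Z^{m+1}$ with $\|M^{\pm1}\|\lesssim1$. Put $K=\eta s^m$, which tends to infinity with $R$. Then $\Delta_z$ has $\gtrsim K^{m+1}$ primitive vectors $\xi$ with $|\xi|\le K$.

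A primitive $\omega\in\Delta_z^*$ with $|\omega|\le K$ is orthogonal to $\lesssim K^m/|\omega|$ of them. It suffices to check this for $\Z^{m+1}$. There the lattice $\Z^{m+1}\cap\omega^\perp$ has covolume $|\omega|$, and it contains $m$ independent vectors of the form $\omega_ie_l-\omega_le_i$, which have length at most $|\omega|$. The sum of $K^m/|\omega|$ over $0<|\omega|\le c_2K^{1/m}$ is $\lesssim c_2^mK^{m+1}$. Fixing a small $c_2$, we retain $\gtrsim K^{m+1}=\eta^{n-1}R^m$ primitive vectors $\xi\in\Delta_z$ with $|\xi|\le K$ such that
\begin{equation}\label{orth}
|\omega|\ge c_2K^{1/m}=c_2\eta^{1/m}s\qquad\text{for all }\omega\in\Delta_z^*\setminus\{0\}\text{ orthogonal to }\xi.
\end{equation}

Write such a vector as $\xi=(s^ma,b/s)$, so that $|a|\le\eta$ and $|b|\le\eta R$. The lattice $h(0,0,z)L$ contains $ce_n$, and its projection contains $(a,b)$. So it contains $\gtrsim R$ vectors $v=(a,b,c')$ with $R\le c'\le2R$, and they are all primitive. For each such $v$ put $x=-a/c'$ and $y=-b/c'$. Then $|x|\le\eta/R$ and $|y|\le\eta$, and different $v$ give different pairs $(x,y)$.

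\emph{Step 3: regularity.} The lattice $L'=D_Rh(x,y,z)L$ has the primitive vector $D_Rh(x,y,0)v=(c'/R)e_n$, and $1\le c'/R\le2$. Let $w'\in(L')^*$ with $0<|w'|<1/4$. Its inner product with this vector is an integer, hence zero, so $w'=(a^*,b^*,0)$. The vector
\[
(D_Rh(x,y,0))^Tw'=(Ra^*,\ b^*,\ Rxa^*+y\cdot b^*)
\]
lies in the dual of $h(0,0,z)L$ and is orthogonal to $v$. Its last coordinate belongs to $c^{-1}\Z$ and has modulus less than $1/2$, so it vanishes. It follows that $(Ra^*/s^m,sb^*)=s(a^*,b^*)$ lies in $\Delta_z^*$ and is orthogonal to $\xi$. By \eqref{orth}, $|w'|\ge c_2\eta^{1/m}\ge\eta^2$ for large $R$. Thus $L'$ is $R$-regular.

\emph{Step 4: separation.} Keep $z$ and $v$ fixed. Let $v'=c''(-x',-y',1)$ be another of the chosen vectors, with $|(R^2(x-x'),R(y-y'))|<1$. Then
\[
D_Rh(x,y,0)v'=\frac{c''}R\big(R^2(x-x'),\ R(y-y'),\ 1\big)\in L'\cap\B(0,3).
\]
By \eqref{poisson}, there are $\lesssim N((L')^*)\lesssim\eta^{-2n}$ such vectors. A greedy selection therefore achieves (ii) and keeps $\gtrsim R^m\cdot\eta^{n-1}R^m\cdot R\cdot\eta^{2n}$ triples $(x,y,z)$. For large $R$, this number is at least $R^{2m+1-3n\ve}$.
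\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\emph{Step 1: the tree.} Take $R_1$ large, and put $R_{k+1}=R_k^{1+\ve}$, $Q_0=1$, and $Q_k=R_1\cdots R_k$. Then $Q_{k+1}=R_1Q_k^{1+\ve}$. Starting from $L_0=\Z^n$, choose
\[
h_k=h(x_k,y_k,z_k)\in\mathcal C(L_{k-1},R_k)
\]
uniformly at random, and set $L_k=D_{R_k}h_kL_{k-1}$. The process continues indefinitely, because an $R_k$-regular lattice is $R_{k+1}$-regular. We have $L_k=D_{Q_k}P_k\Z^n$, where $P_0=I$ and $P_k=D_{Q_{k-1}}^{-1}h_kD_{Q_{k-1}}P_{k-1}$. Since $\|D_Q^{-1}h_kD_Q-I\|\lesssim1/Q$ for $Q\ge1$, the limit $P=\lim P_k\in H$ exists. For the same reason, the matrices
\[
t_k=D_{Q_k}PP_k^{-1}D_{Q_k}^{-1},\qquad k\ge0,
\]
lie in a compact subset of $H$ that does not depend on the choices or on $R_1$. They satisfy
\begin{equation}\label{tail}
D_{Q_k}P\Z^n=t_kL_k,\qquad P=D_{Q_k}^{-1}t_kD_{R_k}h_kD_{Q_{k-1}}P_{k-1}.
\end{equation}

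\emph{Step 2: short vectors.} Put $\eta_k=R_k^{-\ve}$. Since $L_{k-1}$ contains $ce_n$ with $1\le c\le2$, the lattice $L_k$ contains $c(R_kx_k,y_k,1/R_k)$. So $D_{Q_k}P\Z^n$ contains a vector of the form $(O(\eta_k),O(\eta_k),c/R_k)$. Applying $D_{Q/Q_k}$, we obtain for $k\ge2$
\[
\lambda_1(D_QP\Z^n)\lesssim\eta_{k-1}^{1/2}\qquad\text{if }Q_{k-1}\eta_{k-1}^{-1/2}\le Q\le Q_k\eta_k^{-1/2}.
\]
These intervals cover all large $Q$. On the $k$th interval,
\[
\log Q\le\log Q_{k+1}\le\ve^{-1}(1+\ve)^3\log R_{k-1}\le2\ve^{-1}\log R_{k-1}.
\]
Hence $\lambda_1(D_QP\Z^n)=O(Q^{-\ve^2/4})$ for every limit $P$.

\emph{Step 3: the mass distribution.} Let $\mu$ be the law of $P$, and let $Y\subset H$ be a Borel set of small Euclidean diameter $r$. Consider two sequences of choices that agree before step $k$ and have limits $P,P'\in Y$. Then $P'P^{-1}=h(O(r),O(r),O(r))$. By \eqref{tail},
\begin{equation}\label{diff}
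D_{R_k}h_k'h_k^{-1}D_{R_k}^{-1}=(t_k')^{-1}\,D_{Q_k}P'P^{-1}D_{Q_k}^{-1}\,t_k.
\end{equation}
The left side equals
\[
h\big(R_k^2(x_k'-x_k-(z_k'-z_k)\cdot y_k),\ R_k(y_k'-y_k),\ R_k(z_k'-z_k)\big).
\]
We fix $h_k$ and count the possible $h_k'$ by means of Lemma~\ref{lem:step}(ii).

Suppose that $rQ_k\le1$. The $y$ and $z$ coordinates are additive on $H$, so they are bounded in \eqref{diff}. This leaves $O(1)$ values of $z_k'$ and confines $R_ky_k'$ to a ball of bounded radius. As $|R_k^2x_k'|\le R_k$, there are $O(R_k)$ possibilities for $h_k'$.

Suppose that even $rQ_k^2\le1$. Then all coordinates in \eqref{diff} are bounded. For each value of $z_k'$, the number $R_k^2x_k'$ is now confined to an interval of bounded length. So there are $O(1)$ possibilities for $h_k'$.

The constants in these two counts depend only on $n$, so we may assume that they are at most $R_1^{n\ve}$. Let $l$ and $l'$ be maximal with $Q_l\le r^{-1}$ and $Q_{l'}\le r^{-1/2}$. Multiplying the conditional probabilities, we get
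\[
\mu(Y)\le\prod_{k\le l}R_k^{-2m+4n\ve}\prod_{k\le l'}R_k^{-1}=Q_l^{-2m+4n\ve}Q_{l'}^{-1}\lesssim r^{(2m+\frac12-4n\ve)/(1+\ve)},
\]
where the last step uses $Q_{k+1}=R_1Q_k^{1+\ve}$. The exponent is at least $2m+\frac12-6n\ve$. By the mass distribution principle, the set of limits $P$ has codimension at most $\frac12+6n\ve$ in $H$.

\emph{Step 4: passing to $G$.} Let $X=\{g\in\GL:\lambda_1(D_Qg\Z^n)=O(Q^{-\ve^2/4})\}$. This set is left invariant under the group $\cT'\supset\cT$ of invertible block lower triangular matrices with blocks of sizes $1,m,1$. Multiplication maps $\cT'\times H$ diffeomorphically onto an open subset of $\GL$. So $X$ has codimension at most $\frac12+6n\ve$. If $\Lambda=M\Z^n$, then the set in the proposition is $XM^{-1}\cap G$, and \eqref{Tinv} completes the proof.
\end{proof}

\subsection{Dilations and lattices without MSF wavelets}

We now combine the two bounds.

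\begin{proof}[Proof of Theorem~\ref{thm:msf}]
The maps $A\mapsto A^T$ and $g\mapsto(g^T)^{-1}$ are diffeomorphisms. So we may put $\Gamma=\Lambda^*$ and prove the corresponding statements about wavelet sets for $(B,g\Gamma)$ and $(B,\Gamma)$.

If $\chi_n>0$, then $\lambda_1(B^jg\Gamma)\to\infty$ for all $g$, and a wavelet set exists by \eqref{sandwich}. If $\chi_n\le0$, the bound in (i) follows from \eqref{sandwich} and Proposition~\ref{prop:upper}. The sum $\sum_i\max(\chi_i,0)$ is at least $\chi_1$, and it exceeds $-\chi_n$ because $\sum_i\chi_i>0$. This gives the strict inequality in (i).

For (ii), let $X\subset G$ be the set in Proposition~\ref{prop:lower} for the lattice $\Gamma$, and put $\tau=\ve^2/12$. Choose distinct $\tau_1,\dots,\tau_n\in(0,\tau)$ and let
\begin{equation}\label{extremal}
B=\diag(e^{1+\tau_1},e^{\tau_2},\dots,e^{\tau_{n-1}},e^{-1+\tau_n}).
\end{equation}
Then $\det B>1$, and for $g\in X$,
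\begin{equation}\label{decay}
\lambda_1\big((e^\tau B)^jg\Gamma\big)\le e^{2\tau j}\lambda_1(D_{e^j}g\Gamma)=O(e^{-\tau j}).
\end{equation}
By \eqref{sandwich}, $(B,g\Gamma)$ has no wavelet set. Taking $6n\ve<\delta$ proves (ii).

For (iii), let $\mathcal W$ be the set of all $B\in\GL$ such that $(B,\Gamma)$ has no wavelet set, and take $G=\GL$. Apply Lemma~\ref{lem:vary} to the matrix \eqref{extremal}. By \eqref{compare}, \eqref{decay}, and \eqref{sandwich}, the set $\Psi^{-1}(\mathcal W)$ contains $X\times\{B'\in Z_\tau:|\det B'|>1\}$. The second factor is non-empty and open in $Z_\tau$. Hence $\dim_H\mathcal W\ge n^2-\frac12-6n\ve$ for every small $\ve$.

It remains to bound the packing dimension of $\mathcal W$. The matrices with $|\det B|=1$ or with a multiple eigenvalue lie in a proper algebraic subset, which has dimension at most $n^2-1$. As $\mathcal W$ is invariant under inversion, it suffices to work near a matrix $B$ with distinct eigenvalues and $|\det B|>1$. Apply Lemma~\ref{lem:vary} with $\tau$ so small that $|\det(e^{-\tau}B)|>1$. Then $|\det B'|>1$ on $Z_\tau$. By \eqref{sandwich} and \eqref{compare},
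\[
\Psi^{-1}(\mathcal W)\subset\{g\in\GL:\lambda_1((e^{-\tau}B)^jg\Gamma)\to0\}\times Z_\tau.
\]
As in the proof of (i), the first factor is empty or has packing codimension greater than $\frac12$. So $\mathcal W$ has packing dimension at most $n^2-\frac12$ in a neighborhood of $B$. Countably many such neighborhoods suffice, which proves (iii).
\end{proof}

Two finer questions are not settled here. If $\chi_n=0$, Theorem~\ref{thm:law} decides all the measures $\cH^s$, but not the gauges with $p_j\to0$ and $\sum p_j=\infty$. The other question is the exact dimension in Theorem~\ref{thm:msf}(i) for a given dilation. For $A=\diag(\lambda,\dots,\lambda,\mu)$, it leads by \eqref{sandwich} to the dimension of the set of vectors in $\R^{n-1}$ whose uniform exponent exceeds a given value. This was computed for $n=3$ in \cite{BCC,DFSU}, and we know of no closed formula for $n\ge4$.

\begin{thebibliography}{99}

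\bibitem{AG} G.~Aggarwal, A.~Ghosh, {\it On the packing dimension of weighted singular matrices on fractals}, arXiv:2412.11658.

\bibitem{BV} V.~Beresnevich, S.~Velani, {\it A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. {\bf 164} (2006), 971--992.

\bibitem{BL} M.~Bownik, J.~Lemvig, {\it Wavelets for non-expanding dilations and the lattice counting estimate}, Int. Math. Res. Not. IMRN 2017, no. 23, 7264--7291. Numbering as in arXiv:1601.07114.

\bibitem{BS} M.~Bownik, D.~Speegle, {\it Simultaneous dilation and translation tilings of $\R^n$}, Amer. J. Math. {\bf 148} (2026), 473--503. Numbering as in arXiv:2109.10323.

\bibitem{BCC} Y.~Bugeaud, Y.~Cheung, N.~Chevallier, {\it Hausdorff dimension and uniform exponents in dimension two}, Math. Proc. Cambridge Philos. Soc. {\bf 167} (2019), 249--284.

\bibitem{Ch} Y.~Cheung, {\it Hausdorff dimension of the set of singular pairs}, Ann. of Math. {\bf 173} (2011), 127--167.

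\bibitem{DLS} X.~Dai, D.~Larson, D.~Speegle, {\it Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. {\bf 3} (1997), 451--456.

\bibitem{DFSU} T.~Das, L.~Fishman, D.~Simmons, M.~Urba\'nski, {\it A variational principle in the parametric geometry of numbers}, Adv. Math. {\bf 437} (2024), 109435.

\bibitem{EMM} A.~Eskin, G.~Margulis, S.~Mozes, {\it Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. {\bf 147} (1998), 93--141.

\bibitem{Fa} K.~Falconer, {\it Sets with large intersection properties}, J. London Math. Soc. {\bf 49} (1994), 267--280.

\bibitem{FZ} R.~Fregoli, C.~Zheng, {\it A shrinking-target problem in the space of unimodular lattices in the three dimensional Euclidean space}, arXiv:2210.12508.

\bibitem{FT} H.~Furstenberg, I.~Tzkoni, {\it Spherical functions and integral geometry}, Israel J. Math. {\bf 10} (1971), 327--338.

\bibitem{He1} Y.~He, {\it A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

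\bibitem{He2} Y.~He, {\it Hausdorff measure and Fourier dimensions of limsup sets arising in weighted and multiplicative Diophantine approximation}, arXiv:2504.09411.

\bibitem{HLW} E.~Hern\'andez, D.~Labate, G.~Weiss, {\it A unified characterization of reproducing systems generated by a finite family. II}, J. Geom. Anal. {\bf 12} (2002), 615--662.

\bibitem{IW} E.~Ionascu, Y.~Wang, {\it Simultaneous translational and multiplicative tiling and wavelet sets in $\R^2$}, Indiana Univ. Math. J. {\bf 55} (2006), 1935--1949.

\bibitem{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss, G.~Margulis, {\it Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. {\bf 133} (2017), 253--277.

\bibitem{KP} T.~Kim, J.~Park, {\it On a lower bound of Hausdorff dimension of weighted singular vectors}, Mathematika {\bf 70} (2024); arXiv:2207.07944.

\bibitem{KR} H.~Koivusalo, M.~Rams, {\it Mass transference principle: from balls to arbitrary shapes}, Int. Math. Res. Not. IMRN 2021, 6315--6330.

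\bibitem{LaSST} D.~Larson, E.~Schulz, D.~Speegle, K.~Taylor, {\it Explicit cross-sections of singly generated group actions}, in Harmonic analysis and applications, Birkh\"auser, Boston, 2006, 209--230.

\bibitem{LSST} L.~Liao, R.~Shi, O.~Solan, N.~Tamam, {\it Hausdorff dimension of weighted singular vectors in $\R^2$}, J. Eur. Math. Soc. {\bf 22} (2020), 833--875.

\bibitem{Ry} B.~Rynne, {\it Hausdorff dimension and generalized simultaneous Diophantine approximation}, Bull. London Math. Soc. {\bf 30} (1998), 365--376.

\bibitem{So} O.~Solan, {\it Parametric geometry of numbers with general flow}, arXiv:2106.01707.

\bibitem{Sp} D.~Speegle, {\it On the existence of wavelets for non-expansive dilation matrices}, Collect. Math. {\bf 54} (2003), 163--179.

\bibitem{VV} J.~T.~van Velthoven, F.~Voigtlaender, {\it Wavelet orthonormal bases for nonexpansive dilations}, arXiv:2609.08746.

\bibitem{WW} B.~Wang, J.~Wu, {\it Mass transference principle from rectangles to rectangles in Diophantine approximation}, Math. Ann. {\bf 381} (2021), 243--317.

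\bibitem{YZ} B.~Yang, T.~Zhu, {\it Exponent of convergence for Hausdorff dimension of Dirichlet-improvable vectors}, arXiv:2609.35009.

\bibitem{Zh} C.~Zheng, {\it A shrinking target problem in homogeneous spaces of semisimple algebraic groups}, arXiv:2312.09155.

\end{thebibliography}
\end{document}
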